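\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Genus one fibrations and canonical threefold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification (2020): 14B05, 14J17, 14J27, 14J32.}

\begin{abstract}
We determine which Gorenstein canonical threefold singularities lie on a local Calabi--Yau threefold of the same rank with a flat genus one fibration whose central fibre is generically planar. The answer is a numerical condition on the resolution graph of a general hyperplane section. As a consequence, the geometric form of the Jefferson--Katz--Kim--Vafa conjecture holds in every rank for toric singularities, for smoothings of semi-log canonical surface singularities, and for singularities with reduced tangent cone.
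\end{abstract}
\maketitle

\section{Introduction}
A \emph{threefold singularity} $(X,x)$ will mean a germ of a complex algebraic threefold with Gorenstein canonical singularities, taken up to analytic isomorphism. Its \emph{rank} is the number of crepant divisors with centre $x$. We always assume that the rank is positive, that is, that $x$ is not a compound Du Val point \cite[\S5.3]{KM}. A \emph{parent} of $(X,x)$ is a flat projective morphism $f\colon P\to B$ with connected fibres onto a smooth surface, together with a point $z$ over a point $0\in B$, such that
\begin{enumerate}
\item $P$ is a Gorenstein canonical threefold, $\omega_P\simeq\OO_P$, and $(P,z)\simeq(X,x)$;
\item every crepant divisor over $P$ that lies over $0$ has centre $z$.
\end{enumerate}
The general fibre of $f$ is then a curve of genus one. We study the problem of deciding which singularities have a parent.

The problem comes from string theory. A threefold singularity is expected to define a five-dimensional superconformal field theory \cite{XY}. Jefferson, Katz, Kim and Vafa \cite{JKKV} conjectured that every such theory descends from a six-dimensional one, compactified on a circle with a possible twist. Geometrically, one starts from a Calabi--Yau threefold fibred in curves of genus one, flops some curves out of its compact divisors, and makes these curves non-compact \cite{BJ,B}. Contracting the compact divisors before the last step gives the threefold $P$ above, provided that the base blows down to a smooth point. It was suggested in \cite{ALM} that canonical singularities might be classified in this way.

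The conjecture has been checked in rank at most two \cite{JKKV}. It has also been checked for many families, among them most gauge theories with simple gauge algebra \cite{BZ}, certain five-brane webs \cite{Z}, certain orbifolds \cite{TW}, and conformal matter \cite{BDG}. On the other hand, Bhardwaj \cite{B} argued on physical grounds that a few gauge theories have no parent of the same rank. As far as we know there has been no general criterion, and the toric case has been open.

Our criterion reads as follows. By Reid \cite[Thm.~2.6]{Re}, a general hyperplane section $H$ of $X$ is a minimally elliptic surface singularity. Let $Z=\sum z_iE_i$ be the fundamental cycle on its minimal resolution, and put $k=-Z^2$. We call $H$ \emph{admissible} if there are integers $a_i\geq0$ and a cycle $F=\sum f_iE_i$ with all $f_i>0$ such that
\begin{equation}\label{adm}
F\cdot E_i=-a_if_i\ \text{ for all } i,\qquad a_i=0\ \text{ whenever } z_i>1 .
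\end{equation}
A curve is \emph{generically planar} if it has embedding dimension at most two at a general point of each component. This holds for reduced curves, and for the fibres of Weierstrass, quartic and plane cubic models. We prove in Theorem \ref{main} that \emph{$X$ has a parent with generically planar central fibre if and only if $H$ is admissible}. The singularity need not be isolated or have a crepant resolution, and its rank and embedding dimension are arbitrary.

If $F=Z$ satisfies \eqref{adm}, we say that $X$ is of \emph{Kodaira type}. The parent can then be chosen with a section, which is the untwisted case of the conjecture. In this case $X$ is a point on a crepant partial resolution of a Weierstrass hypersurface of the same rank (Theorem \ref{weier}). Table \ref{tab} collects some cases; $g_d$ denotes a general form of degree $d$ in three variables, and all components of the listed fibres are rational curves.

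\begin{table}[h]
\caption{}\label{tab}
\renewcommand*{\arraystretch}{1.15}
\begin{tabular}{|c|l|c|l|}
\hline
No & $X$ & admissible & central fibre\\ \hline\hline
1 & reduced tangent cone & $F=Z$ & $k$ reduced curves\\ \hline
2 & $\lct(X;\mm_x)>1/2$ & $F=Z$ & $k$ reduced curves\\ \hline
3 & toric & $F=Z$ & $k$ reduced curves\\ \hline
4 & smoothing of an slc surface & $F=Z$ & $k$ reduced curves\\ \hline
5 & $y^2=g_5$ & $F\neq Z$ & one double curve\\ \hline
6 & $y^3=g_4$ & $F\neq Z$ & one triple curve\\ \hline
7 & $y^2=x_1^5+x_2^6+x_3^6$ & no & --\\ \hline
\end{tabular}
\end{table}

For Nos.~1 and 2 see Lemma \ref{kod}, for Nos.~3 and 4 see Corollary \ref{toric}, and for Nos.~5--7 see Examples \ref{ex56} and \ref{ex7}. No.~4 includes the singularities that Alexeev, Arg\"uz and Bousseau \cite{AAB} attach to consistent webs of five-branes with seven-branes, since these are smoothings of degenerate cusps. As an application we bound the number of branches of type $D$ or $E$ in the singular locus of a singularity of Kodaira type (Corollary \ref{branches}).

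The proof has two steps. We first complete suitable curve germs on $H$ to rational curves, so that $H$ becomes a germ of a genus one surface with trivial canonical class. For $F=Z$ this is the classical link with Kodaira's fibres, due to Kulikov \cite{Ku} and Karras \cite{Kar}; see also \cite{St}, and \cite{To} for more general embeddings of resolutions in pencils. We then show that every one-parameter deformation of $H$ extends to the surface \emph{together with its fibration}. The obstruction lives in $H^1$ of the critical scheme of the fibration. It vanishes because a proper subcurve of the fibre has no $H^1$.

Two limits of the result should be kept in mind. We do not consider fibrations over singular surfaces, or fibrations of higher rank than $X$. Also, the necessity of \eqref{adm} is proved only for generically planar central fibres. Neither limit affects the existence statements.

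\section{Minimally elliptic points on genus one surfaces}
Let $(H,x)$ be a minimally elliptic singularity, that is, a normal Gorenstein surface germ with $p_g=1$. Let $M\to H$ be its minimal resolution, with exceptional curve $E=\bigcup E_i$. We use the following results of Laufer \cite[Thms.~3.4, 3.10, 3.13]{L}:
\begin{itemize}
\item a generator of $\omega_H$ has divisor $-Z$ on $M$;
\item $\chi(\OO_Z)=0$, and $\chi(\OO_D)>0$ for every cycle $0<D<Z$;
\item if $k\geq2$, then $\mm_x\OO_M=\OO_M(-Z)$.
\end{itemize}
In particular $\omega_Z\simeq\OO_Z$. Since $H^1(M,\omega_M)=0$, we have $H^1(\OO_M)\simeq H^1(\OO_Z)\simeq\CC$. Choose $M$ so that it retracts onto $E$. The exponential sequence shows that $\Pic M\to\Pic Z$ is injective. It also shows that the line bundles on $Z$ of degree zero on every $E_i$ form a group $\Pic^0Z\simeq\CC/\Lambda$, with $\Lambda$ countable.

The following lemma is a familiar form of Abel's theorem.

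\begin{lemm}\label{abel}
Suppose that $z_i=1$, and let $p\in E_i$ be a smooth point of $Z$. For every $N\in\Pic^0Z$ there is a smooth point $q\in E_i$ of $Z$ with $N\simeq\OO_Z(q-p)$.
\end{lemm}
\begin{proof}
Since $\chi(N(p))=1$, there is a non-zero section $\sigma$ of $N(p)$. Its annihilator defines a subscheme of $Z$ with no isolated or embedded points, hence a cycle $0<D\leq Z$. We obtain an injection
$$\OO_D\to\mathcal{H}om_Z(\OO_D,N(p))\simeq N(p)\otimes\omega_D$$
of line bundles on $D$, whose cokernel has finite length. Thus $\chi(\OO_D)\leq1-\chi(\OO_D)$, which forces $D=Z$. The zero scheme of $\sigma$ is therefore a Cartier divisor of length one, that is, a smooth point $q$ of $Z$. Comparing degrees gives $q\in E_i$.
\end{proof}

By a \emph{genus one surface} we mean a normal Gorenstein complex surface $S$ with $\omega_S\simeq\OO_S$, together with a proper map $u\colon S\to\Delta$ with connected fibres onto a disc. We write $C$ for the scheme $u^{-1}(0)$. We shrink $\Delta$ freely, so we may assume that $u$ is smooth outside $C$ and that $S$ retracts onto $C$.

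\begin{prop}\label{surf}
The germ $(H,x)$ is isomorphic to a germ $(S,z)$ of a genus one surface if and only if $H$ is admissible.

If \eqref{adm} holds with $F$ primitive, we can choose $S$ smooth outside $z$, with $C$ a union of rational curves through $z$. Each index $i$ contributes $a_i$ of these curves, with multiplicity $f_i$.
\end{prop}
\begin{proof}
Suppose that $(H,x)\simeq(S,z)$, and let $\tilde S$ be the minimal resolution of $S$. Then $K_{\tilde S}=-Z-Z'$, where $Z'\geq0$ lies over the other singular points and is disjoint from $E$.

Let $L\not\subset E$ be a component of the central fibre of $\tilde S$ that meets $E$. It is not a component of $Z'$, so $K_{\tilde S}\cdot L<0$. Also $L^2<0$, as the fibre is reducible. Hence $L$ is a $(-1)$-curve with $Z\cdot L=1$ and $Z'\cdot L=0$. So $L$ meets $E$ once, transversally, on a curve $E_i$ with $z_i=1$.

Contracting $L$ raises $E_i^2$ by one and changes no other intersection number among the $E_j$. The canonical divisor is still $-Z-Z'$ with disjoint supports, so we may repeat the step. Since the fibre is connected, we end with a fibre $F=\sum f_iE_i$ supported on $E$. Let $a_i$ be the number of times that $E_i^2$ was raised. The fibre has degree zero on each $E_i$, and in terms of the original intersection form this is \eqref{adm}.

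Conversely, assume \eqref{adm} with $F$ primitive. Then $r=\sum a_i\geq1$, because the intersection form is negative definite. Choose smooth points $p_1,\dots,p_r$ of $Z$, of which $a_i$ lie on $E_i$, and put $m_j=f_i$ when $p_j\in E_i$. By \eqref{adm},
$$N=\OO_Z(F)\otimes\OO_Z\Bigl(\sum m_jp_j\Bigr)\in\Pic^0Z .$$
Let $c\in\CC$ represent $N$. As all $m_j$ are positive, the hyperplane $c+\sum m_jc_j=0$ in $\CC^r$ contains a point whose coordinates are pairwise distinct modulo $\Lambda$. Move each $p_j$ by $c_j$, using Lemma \ref{abel}. The points $p_j$ are then distinct and $N$ is trivial.

Let $\gamma_j\subset M$ be a disc meeting $E$ transversally at $p_j$. Since $\Pic M\to\Pic Z$ is injective, there is a holomorphic function $u$ near $E$ with divisor $F+\sum m_j\gamma_j$. Near $p_j$ choose coordinates $t,\zeta$ such that
$$E=\{t=0\},\qquad \gamma_j=\{\zeta=0\},\qquad u=(t\zeta)^{m_j}.$$
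After rescaling, this chart contains the disc $\{\zeta=0,\ |t|\leq1\}$. Take a thin neighbourhood of the union of $E$ and these $r$ closed discs. For each $j$, glue to it a thin neighbourhood of $\{\zeta'=0,\ |t'|\leq1\}\subset\CC^2$, near the circle $|t|=1$, by
$$t'=1/t,\qquad \zeta'=t\zeta .$$
We get a smooth surface $\tilde S$ in which $\gamma_j$ is completed to a $(-1)$-curve $L_j$. The function $u$ extends as $(\zeta')^{m_j}$. Its divisor $F+\sum m_jL_j$ is compact, so after shrinking $\tilde S$ the map $u$ is proper over a disc. The fibres are connected, because this divisor is connected and is not a multiple of another divisor. Let $S$ be obtained by contracting $E$ to a point $z$.

It remains to show that $\omega_S$ is trivial. Its pull-back $\omega_{\tilde S}(Z)$ has degree zero on every $E_i$ and every $L_j$. So the general fibre has genus one, and $\omega_{\tilde S}(Z)$ is given by a divisor supported on the central fibre. By Zariski's lemma this divisor is a rational multiple of the fibre. Thus $\omega_S$ is a torsion line bundle. But $S$ retracts onto a wedge of $r$ two-spheres, so it is simply connected. Hence $\omega_S\simeq\OO_S$.
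\end{proof}

\begin{rem}\label{matrix}
By the Perron--Frobenius theorem, a cycle $F$ as in \eqref{adm} exists exactly when the matrix $(E_i\cdot E_j)+\operatorname{diag}(a_i)$ is negative semidefinite and singular. In particular $a_i\leq-E_i^2$, so admissibility can be decided by finitely many tests.
\end{rem}

\section{Deformations of genus one surfaces}
In this section $u\colon S\to\Delta$ is any genus one surface. By adjunction, $C$ is a Gorenstein curve with $\omega_C\simeq\OO_C$. The next lemma is a case of Raynaud's theorem on cohomological flatness \cite{Ra}; we recall the short argument.

\begin{lemm}\label{h0}
We have $H^0(C,\OO_C)=\CC$.
\end{lemm}
\begin{proof}
It suffices to show that a class $\tau\in H^1(S,\OO_S)$ with $u\tau=0$ is zero. For $\lambda\in\CC$, the line bundle $\exp(\lambda\tau)$ is trivial on all fibres other than $C$. So it is given by a Cartier divisor supported on $C$. Since $S$ is normal, there are only countably many such divisors. The kernel of $\exp$ is also countable. Hence $\CC\tau$ is countable and $\tau=0$.
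\end{proof}

Let $\Theta_S$ be the sheaf of derivations of $S$, and let $\mathcal J\subset\OO_S$ be the ideal of the functions $\theta(u)$ with $\theta\in\Theta_S$.

\begin{lemm}\label{van}
We have $H^1(S,\OO_S/\mathcal J)=0$.
\end{lemm}
\begin{proof}
The sheaf $Q=\OO_S/\mathcal J$ is supported on $C$, so it is killed by a power of $u$. The functor $H^1$ is right exact on coherent sheaves supported on $C$. It is therefore enough to show that $H^1(Q/uQ)=0$.

By Serre duality on $C$, this group is dual to $\operatorname{Hom}(Q/uQ,\OO_C)$. The latter is the space of global functions on $C$ that annihilate $\mathcal J\OO_C$. At a general point of $C$ there is a local coordinate $\zeta$ with $u=\zeta^m$ and $\mathcal J=(\zeta^{m-1})$, so $\mathcal J\OO_C\neq0$. By Lemma \ref{h0} all global functions on $C$ are constant, and so this space is zero.
\end{proof}

We now extend deformations by regluing, in the manner of Horikawa's theory of deformations of maps \cite{Ho}. To pass from formal to algebraic families we use Popescu's nested approximation theorem \cite{P}, in the following form. Suppose that a polynomial system has a solution in formal power series in $s,u,p_1,\dots,p_n$, in which certain unknowns depend only on $s,u$. Then it has a solution in algebraic power series with the same property, which agrees with the given one to any prescribed order.

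\begin{prop}\label{ext}
Let $z\in C$. Let $(Y,y)$ be a germ of an algebraic threefold, with a regular function $s$ that is not a zero divisor, such that $(s^{-1}(0),y)\simeq(S,z)$. Then there are an \'etale neighbourhood $B$ of the origin in the plane with coordinates $s,u$, and a flat projective morphism $f\colon P\to B$ with central fibre $C$, such that
\begin{enumerate}
\item there is an analytic isomorphism $(P,z)\simeq(Y,y)$ that preserves $s$;
\item $P$ is Gorenstein, $\omega_P\simeq\OO_P$, and $h^0(\OO_{f^{-1}(b)})=1$ for all $b\in B$;
\item the surface $\{s=0\}\subset P$ is smooth at each point of $C$ at which $S$ is smooth.
\end{enumerate}
\end{prop}
\begin{proof}
We first construct a formal family. Let $\Sigma$ consist of $z$ and one general point of each component of $C$. Let $V\subset S$ be a union of small disjoint Stein neighbourhoods of these points, with $V\setminus\{z\}$ smooth. The curve $C\setminus\Sigma$ is Stein, so by Siu's theorem \cite{Si} it has a Stein neighbourhood $U\subset S\setminus\Sigma$. Then $U\cup V\supset C$, and $U\cap V$ is a Stein manifold. Lemma \ref{van}, the Mayer--Vietoris sequence and Cartan's Theorem B give
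\begin{equation}\label{cech}
\OO(U\cap V)=\OO(U)+\OO(V)+\{\theta(u):\theta\in\Theta_S(U\cap V)\}.
\end{equation}

Put $A_n=\CC[s]/(s^{n+1})$. Let $U_n$ be the trivial deformation of $U$ over $A_n$. Let $V_n$ be the deformation of $V$ that equals $\{s^{n+1}=0\}\subset Y$ on the component containing $z$ and is trivial on the other components. We construct, compatibly in $n$, an isomorphism of deformations between $U_n$ and $V_n$ over $U\cap V$, and liftings of $u$ to $U_n$ and $V_n$ that agree under it.

Suppose that this is done for $n-1$. The isomorphism lifts to order $n$ because $U\cap V$ is a Stein manifold. The two functions lift because $U$ and $V$ are Stein. On $U\cap V$ the lifted functions differ by $s^ng$ with $g\in\OO(U\cap V)$. Write $g=g_U+g_V+\theta(u)$ as in \eqref{cech}. Correct the two functions by $s^ng_U$ and $s^ng_V$, and the isomorphism by the automorphism $1+s^n\theta$, with the appropriate signs. The functions now agree. Note that $V_n$ itself has not been changed.

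We obtain deformations $S_n$ of $U\cup V$ over $A_n$, each carrying a function $u$. By the fibrewise criterion, $S_n$ is flat over $\Spec A_n\times\Delta$. The subspaces of $S_n$ defined by $(s,u)^{n+1}$ therefore form a formal deformation of the projective curve $C$ over $\CC[[s,u]]$. Since $H^2(\OO_C)=0$, a very ample line bundle on $C$ with vanishing $H^1$ lifts to all orders, together with its sections. By GAGA we get a morphism from $\Spec\CC[[s,u]]$ to the Hilbert scheme of a projective space. The complete local ring at $z$ of the resulting family is $\widehat\OO_{Y,y}$.

Next we make the family algebraic. Let $h$ be coordinates on an affine neighbourhood of $[C]$ in the Hilbert scheme. Let $p$ be affine coordinates on the projective space, centred at $z$, and let $G_j(h,p)$ be equations of the universal curve. Embed $Y$ in an affine space with first coordinate $s$, and let $\Phi_i$ be its equations. The formal family and the isomorphism of complete local rings are given by power series $h(s,u)$, $w(s,u,p)$ and $c_{ij}(s,u,p)$. Here $h$ satisfies the equations of the Hilbert scheme, and
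$$w_1=s,\qquad \Phi_i(w)=\sum_jc_{ij}\,G_j(h,p).$$
Choose an algebraic solution that agrees with this one modulo terms of degree at least two, with $h$ still depending only on $s,u$.

The new $h$ defines a flat projective family $f\colon P\to B$ with central fibre $C$. The new $w$ defines a map of analytic germs $(P,z)\to(Y,y)$ that preserves $s$. The Zariski tangent spaces at the points of $C$ have not changed, which gives (3). The differential of $w$ at $z$ has not changed either, so $w$ is a closed embedding. The germ $(P,z)$ has dimension three. The germ $(Y,y)$ is normal, because its Cartier divisor $s^{-1}(0)$ is normal. Hence $w$ is an isomorphism, and (1) follows.

Finally, after shrinking $B$, all fibres are Gorenstein and have $h^0(\OO)=1$, by Lemma \ref{h0} and semicontinuity. They have $\chi(\OO)=0$, hence $h^0(\omega)=1$. So $f_*\omega_{P/B}$ is a line bundle and commutes with base change. A generator of $\omega_C$ thus lifts to a section of $\omega_{P/B}$ with no zeros along $C$. Shrinking $B$ once more gives (2).
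\end{proof}

\section{Parents of threefold singularities}
By a general hyperplane section of $X$ we mean the zero set of any $h\in\mm_x$ whose class in $\mm_x/\mm_x^2$ is general. The higher order terms of $h$ do not affect the resolution graph. Indeed, on a log resolution of $\mm_x$ the strict transform of $\{h=0\}$ meets the exceptional fibre transversally, in a curve that depends only on this class.

\begin{thm}\label{main}
Let $(X,x)$ be a Gorenstein canonical threefold singularity of positive rank. Then $X$ has a parent with generically planar central fibre if and only if its general hyperplane section is admissible.

In this case the parent can be chosen smooth at all points of the central fibre other than $z$, with central fibre as in Proposition \ref{surf}.
\end{thm}
\begin{proof}
Suppose that the general hyperplane section $H=\{s=0\}$ is admissible. Proposition \ref{surf} gives a genus one surface $S$, smooth outside $z$, with $(S,z)\simeq(H,x)$. Apply Proposition \ref{ext} with $Y=X$.

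At each point of $C\setminus\{z\}$, the Cartier divisor $\{s=0\}\subset P$ is smooth. So $P$ is smooth there and $C$ is planar there. After shrinking $B$, the threefold $P$ has Gorenstein canonical singularities. A crepant divisor over $0$ is exceptional over $P$, since $C$ is a curve. Its centre lies in the singular locus of $P$, so it is $z$. Thus $P$ is a parent.

Conversely, let $f\colon P\to B$ be a parent with generically planar central fibre $C$. Then $P$ is smooth at a general point of each component of $C$. Otherwise that component would be a curve of Du Val singularities, and hence the centre of a crepant divisor. Since $C$ is planar at these points, $df$ does not vanish there.

Let $s,u$ be general local coordinates on $B$. The surface $S=\{s=0\}\subset P$ is Gorenstein and has isolated singularities near $C$, so it is normal there. By adjunction it is a genus one surface over a small disc.

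The germ $(S,z)$ need not be a general hyperplane section, so we deform it to one. Let $\ell$ be a regular function near $z$ on $P$ that vanishes at $z$ and has general linear part. Put
$$Y=\{s+\varepsilon\ell=0\}\subset P\times\mathbb A^1_\varepsilon .$$
Apply Proposition \ref{ext} to $S$ and the germ of $Y$ at $(z,0)$, with $\varepsilon$ in the role of $s$. We get a threefold $P'$ with trivial canonical sheaf, fibred over a neighbourhood of the origin in the $(\varepsilon,u)$-plane.

By part (3) of that proposition, the surface $\{\varepsilon=0\}\subset P'$ is normal along $C$. Normality is open in flat families, so the nearby level sets of $\varepsilon$ are genus one surfaces over a small disc. By part (1), the level set with value $\varepsilon$ contains a point at which it is isomorphic to the germ of $\{s+\varepsilon\ell=0\}\subset P$ at $z$. For small $\varepsilon\neq0$ this germ is a general hyperplane section of $X$. It is admissible by Proposition \ref{surf}.
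\end{proof}

In the next two examples $X$ is an isolated weighted homogeneous hypersurface singularity. It is canonical because the sum of the weights exceeds the degree. Its general hyperplane section is semi-quasihomogeneous, and so has a star-shaped graph.

\begin{ex}\label{ex56}
Let $X$ be given by $y^2=g_5$. The graph of $H$ consists of a $(-3)$-curve $E_0$ meeting five $(-2)$-curves, and $Z=2E_0+E_1+\dots+E_5$. Since $Z\cdot E_0=-1$, the singularity is not of Kodaira type. However, $F=Z+E_1$ satisfies \eqref{adm} with $a_1=1$ and all other $a_i$ zero. So $X$ has a parent whose central fibre is a double rational curve.

Let $X$ be given by $y^3=g_4$. The graph consists of a $(-3)$-curve with four arms, each made of two $(-2)$-curves. The cycle $Z$ has multiplicity $3$ at the centre and multiplicities $2,1$ on each arm. Replacing $2,1$ by $3,3$ on one arm gives a solution $F$ of \eqref{adm}. The central fibre of the parent is a triple rational curve.
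\end{ex}

\begin{ex}\label{ex7}
Let $X$ be given by $y^2=x_1^5+x_2^6+x_3^6$. Then $H$ has the graph of $y^2=x_1^5+x_2^6$. This is a central $(-2)$-curve with two arms of four $(-2)$-curves and one arm made of a $(-3)$-curve. The multiplicities of $Z$ are $5$ at the centre, $4,3,2,1$ on each long arm, and $2$ on the short arm. So $a_i$ can be positive only at the end of a long arm.

Suppose that $a_i\geq1$ at the end of the first long arm. Take the cycle with multiplicity $15$ at the centre and along that arm, multiplicities $12,9,6,3$ on the second long arm, and multiplicity $5$ on the short arm. Its square for the matrix of Remark \ref{matrix} is at least $30$. Hence $H$ is not admissible, and $X$ has no parent with generically planar central fibre.
\end{ex}

\section{Weierstrass models}
Recall that $X$ is of Kodaira type if $F=Z$ satisfies \eqref{adm}. This means that $z_i=1$ whenever $Z\cdot E_i<0$. Then $a_i=-Z\cdot E_i$ and $\sum a_i=k$.

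\begin{lemm}\label{kod}
The singularity $X$ is of Kodaira type in each of the following cases:
\begin{enumerate}
\item its projectivised tangent cone is generically reduced;
\item $\lct(X;\mm_x)>1/2$.
\end{enumerate}
\end{lemm}
\begin{proof}
We have $k=\sum z_i(-Z\cdot E_i)$, so there is nothing to prove if $k=1$. Let $k\geq2$, so that $\mm_x\OO_M=\OO_M(-Z)$.

In case (1), the exceptional divisor of the blow-up of $H$ at $x$ is generically reduced by Bertini's theorem. Hence this blow-up is smooth at the generic points of that divisor. A curve $E_i$ with $Z\cdot E_i<0$ is not contracted by the morphism from $M$ to the blow-up. So $z_i=\ord_{E_i}(\mm_x)=1$.

In case (2), take a log resolution $\tilde X\to X$ of $\mm_x$. Write $\mm_x\OO_{\tilde X}=\OO(-\sum d_lD_l)$ and $K_{\tilde X/X}=\sum e_lD_l$. The strict transform $\tilde H$ of $H$ is smooth and transversal to the $D_l$. Each $E_i$ appears on $\tilde H$ as a component of some $D_l\cap\tilde H$, and then $d_l=z_i$. Adjunction gives $e_l-d_l=-z_i$, so $e_l=0$. Therefore $\lct(X;\mm_x)\leq1/z_i$, and all $z_i$ equal $1$.
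\end{proof}

\begin{thm}\label{weier}
Let $X$ be of Kodaira type. Then $X$ has a parent $f\colon P\to B$ with a section, whose central fibre is a reduced union of $k$ rational curves through $z$. There is a crepant birational morphism $\psi\colon P\to W$ over $B$ onto a Weierstrass model
$$W\colon\quad \eta^2=\xi^3+a\xi+b$$
with canonical singularities. The crepant divisors of $W$ over $0\in B$ are exactly the crepant divisors of $X$ with centre $x$. Moreover,
\begin{equation}\label{orders}
12\leq\min(3\ord_0a,\ 2\ord_0b)<24 .
\end{equation}
\end{thm}
\begin{proof}
Apply Theorem \ref{main} with $F=Z$. All components of $C$ have multiplicity one. After replacing $B$ by an \'etale neighbourhood of $0$, there is a section $\sigma$ in the smooth locus of $f$.

The usual construction of the Weierstrass model now applies. Every fibre has trivial dualising sheaf and only constant global functions, so $H^1(\OO(n\sigma))=0$ on it for $n\geq1$. Thus $f_*\OO_P(n\sigma)$ is locally free of rank $n$, and for $n\geq2$ it surjects onto $\OO_\sigma(n\sigma)$. Shrinking $B$, choose functions $\xi$ and $\eta$, regular off $\sigma$, with poles of exact orders $2$ and $3$ all along $\sigma$. Then $1,\xi,\eta,\xi^2,\xi\eta,\xi^3$ is a basis of $f_*\OO_P(6\sigma)$. Expressing $\eta^2$ in this basis and normalising gives the equation of $W$. We obtain a morphism $\psi=(\xi:\eta:1)$, which is an isomorphism on the smooth fibres. The hypersurface $W$ is normal, because each of its fibres has at most one singular point and the general fibre is smooth.

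Let $s,u$ be coordinates on $B$. The form $\Omega=\eta^{-1}d\xi\wedge ds\wedge du$ generates $\omega_W$. The ratio of $\psi^*\Omega$ to a generator of $\omega_P$ is constant on the smooth fibres, so it comes from $B$. It is a unit along $\sigma$, where $\psi$ is \'etale. Hence it is a unit, $\psi$ is crepant, and $W$ is canonical. Since $P$ contains no divisor over $0$, the assertion about crepant divisors follows from the definition of a parent.

Suppose that $\ord_0a<4$ or $\ord_0b<6$. Then the restriction of $W$ to a general smooth curve through $0$ is a minimal Weierstrass surface, so it has Du Val singularities \cite{Mi}. The points of $W$ over $0$ are then compound Du Val, and none of them is the centre of a crepant divisor \cite[\S5.3]{KM}. This contradicts the positivity of the rank.

Suppose that $\ord_0a\geq8$ and $\ord_0b\geq12$. The substitution $s=us'$, $\xi=u^4\xi'$, $\eta=u^6\eta'$ gives another Weierstrass model, on which $\Omega$ has a pole along $u=0$. This is impossible, as $W$ is canonical. We have proved \eqref{orders}.
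\end{proof}

\begin{cor}\label{toric}
The conclusions of Theorem \ref{weier} hold for the following threefold singularities of positive rank:
\begin{enumerate}
\item toric singularities;
\item total spaces of one-parameter deformations of semi-log canonical surface singularities;
\item quotients $\CC^3/G$, where the finite group $G\subset SL_3(\CC)$ leaves invariant the monomial $x_1x_2x_3$ or the equation of a smooth plane curve of degree at most $5$.
\end{enumerate}
\end{cor}
\begin{proof}
By Lemma \ref{kod} it is enough to find a Cartier divisor $D$ through $x$ and a number $c>1/2$ such that $(X,cD)$ is log canonical. In (1), take the toric boundary, which is Cartier since $X$ is Gorenstein, and $c=1$. In (2), take the central fibre and $c=1$, by inversion of adjunction \cite{Kaw}. In (3), take the zero set of the invariant. Its log canonical threshold on $\CC^3$ is at least $3/5$, and the quotient map is \'etale in codimension one.
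\end{proof}

\begin{ex}
Consider the toric singularity $x_1x_2x_3=u^N$ with $N\geq3$, and put $s=x_1+x_2+x_3$. The projective closures of the cubics $x_1x_2(s-x_1-x_2)=u^N$ form a parent, whose central fibre consists of three concurrent lines. The functions $\xi=-x_1x_2$ and $\eta=x_1^2x_2$ map it onto the model $\eta^2+s\xi\eta+u^N\eta=\xi^3$.
\end{ex}

We close with a purely local consequence. Along each analytic branch of its singular locus, $X$ has generically a transversal Du Val singularity. It was observed in \cite{DDGS} that the conjecture of \cite{JKKV} would exclude theories with three exceptional flavour factors, which correspond to three branches of type $E$. Let $n_D$ be the number of branches of type $D$, and let $n_6,n_7,n_8$ be the numbers of branches of types $E_6,E_7,E_8$.

\begin{cor}\label{branches}
If $X$ is of Kodaira type, then
$$6n_D+8n_6+9n_7+10n_8<24 .$$
In particular, at most three branches are of type $D$ or $E$, and at most two are of type $E$.
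\end{cor}
\begin{proof}
Take $P\to W\to B$ as in Theorem \ref{weier}. Since $P$ is smooth along $C\setminus\{z\}$, each branch maps onto a curve germ $\Gamma\subset B$ through $0$. Over a disc transversal to $\Gamma$ at a general point, $\psi$ is a crepant partial resolution of the unique Du Val point of $W$. The Dynkin diagrams of the branches over $\Gamma$ are therefore disjoint subdiagrams of one connected Dynkin diagram. The latter has at most one trivalent vertex, so different branches of type $D$ or $E$ have different images.

By Kodaira's table \cite{Mi}, if $W$ has type $D$, $E_6$, $E_7$ or $E_8$ over $\Gamma$, then $\min(3\ord_\Gamma a,\,2\ord_\Gamma b)$ equals $6$, $8$, $9$ or $10$, respectively. These numbers do not decrease when the diagram is enlarged. Summing over the curves $\Gamma$ and using \eqref{orders} gives the inequality.
\end{proof}

\end{document}
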